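\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{predl}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\Si}{\Sigma_\tau}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sln}{\mathrm{sl}_N}
\newcommand{\gln}{\mathrm{gl}_N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\gX}{\mathfrak X}
\newcommand{\gh}{\mathfrak h}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf Compatible Poisson brackets for quadratic algebras\\[1mm] on elliptic curves}
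\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the quadratic Poisson bracket on ${\rm GL}(N)$ Lax matrices with $n$ poles on an elliptic curve. We include it in a linear space of compatible brackets of dimension $\lfloor (n+2)^2/4\rfloor$, whose quadratic part has dimension $\lfloor n^2/4\rfloor+1$. For $N=2$ both numbers increase by one. We prove that for $n\ge 12N^4$ they are the largest possible among brackets of degree at most two. The bound follows from a classification of all sufficiently large compatible families. We also find all compatible brackets of degree at most one whenever $(N,n)\ne(2,1)$.
\end{abstract}

\section{Introduction}

This paper is concerned with the Poisson brackets compatible with the quadratic algebra of Chernyakov, Levin, Olshanetsky and Zotov \cite{CLOZ}. That algebra lives on the $nN^2$-dimensional space $W$ of Lax matrices with $n$ poles attached to a bundle of rank $N$ and degree one on an elliptic curve. Its bracket $\pi$ is given by the elliptic $r$-matrix \cite{BD}. It is the Sklyanin bracket \cite{Sk} when $(N,n)=(2,1)$, and in general it belongs to the Feigin--Odesskii series $q_{nN^2,\,knN-1}$ \cite{FO,O}. It is shown in \cite{CLOZ} that $\pi$ forms a pencil with the Lie--Poisson bracket on $n$ copies of $\sln$. The case $n=1$ is due to \cite{KLO}.

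By a \emph{compatible family} we mean a linear space of polynomial Poisson brackets on $W$ that contains $\pi$. Put $\varepsilon=1$ for $N=2$ and $\varepsilon=0$ for $N\ge3$. We prove the following for every elliptic curve.
\begin{enumerate}
\item For all $N$ and $n$, the pencil of \cite{CLOZ} lies in a compatible family with a basis of $n$ linear and $\lfloor n^2/4\rfloor+1+\varepsilon$ quadratic brackets (Proposition \ref{family}).
\item For $(N,n)\ne(2,1)$, every bracket of degree at most one compatible with $\pi$ is the linearization of $\pi$ at one of its zeros (Proposition \ref{linear}).
\item For $n\ge5$, every compatible family of quadratic brackets of dimension greater than $3N^4n$ has an explicit standard form (Proposition \ref{main}). It follows that for $n\ge12N^4$ the family in (1) has the largest possible dimension among families of degree at most two (Corollary \ref{sharp}).
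\end{enumerate}

Families with $n$ linear brackets and one quadratic bracket appear in the work of Harnad and Hurtubise \cite{HH} and of Odesskii and Sokolov \cite{OS}. Compatible quadratic elliptic brackets were constructed in \cite{OW,HP,PR}. These constructions correspond to anticanonical curves on rational surfaces and give at most ten brackets. In particular, Polishchuk and Rains \cite{PR} put every Feigin--Odesskii bracket in a family of dimension five. For the series $q_{d,1}$, Markarian and Polishchuk \cite{MP} proved that the maximal dimension of a family of elliptic brackets is nine or ten, and they asked for compatibility criteria for the other series. Our results show that no uniform bound exists in general, and they give the exact maximum for the algebras of \cite{CLOZ} when $n$ is large. We take from \cite{MP} the idea of testing compatibility on conormal Lie algebras.

We do not determine the maximum for $n<12N^4$. Some restriction on $n$ is needed, since for $n\le3$ the families of \cite{PR} contain more quadratic brackets than ours. Only the classical algebras are considered.

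Section 2 contains the construction. In Section 3 we describe the infinitesimal deformations of $\pi$ and classify the brackets of degree at most one. Large families are classified in Section 4. Auxiliary statements are collected in the Appendix.

\section{Exchange relations and the multi-Hamiltonian structure}

\subsection{Lax matrices}

Let $\Si=\C/(\mathbb Z+\tau\mathbb Z)$, $N\ge2$ and $M={\rm Mat}_N(\C)$. Let $E_N$ be a stable bundle of rank $N$ and degree one, and $\cL$ a line bundle of degree $n\ge1$. In the basis $T_a$, $a\in(\mathbb Z/N)^2$, of Appendix A we have
\[
\cF=\End E_N\otimes\cL=\bigoplus_a\cL_aT_a,\qquad
W=H^0(\cF)=\bigoplus_aW_a,\qquad W_a=H^0(\cL_a)T_a .
\]
The $\cL_a$ are pairwise non-isomorphic line bundles of degree $n$. For $\cL=\cO(x_1+\dots+x_n)$ the elements $L\in W$ are the Lax matrices of \cite{CLOZ}. Locally we regard them as $M$-valued functions, using a flat frame of $\End E_N$ and a trivialization of $\cL$. We put $\ev_z(L)=L(z)$. The word \emph{generic} refers to a dense Zariski open set.

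A bivector is a polynomial map $\beta:W\to\wedge^2W\subset W\otimes W$. We write
\[
\beta(L;z,w)=(\ev_z\otimes \ev_w)\beta(L)=\{L_1(z),L_2(w)\}_\beta\in M\otimes M .
\]
The classical exchange relations define the Poisson bivector
\begin{equation}\label{pi}
\pi(L;z,w)=\rho(z-w)\bigl(L(z)\otimes L(w)\bigr),\qquad \rho(z)=[r(z),\,\cdot\,],
\end{equation}
with $r$ as in (\ref{rmat}). Let $P\in M\otimes M$ be the permutation matrix and $A\wedge B=A\otimes B-B\otimes A$. Then $\rho(z)=\Omega/z+\rho_0+O(z)$, where
\[
\Omega(A\otimes B)=[P,A\otimes B]=P\,(A\wedge B).
\]
Here and below $P$ acts by matrix multiplication. On the diagonal,
\begin{equation}\label{diag}
\pi(L;z,z)=P\bigl(L'(z)\wedge L(z)\bigr)+\rho_0\bigl(L(z)\otimes L(z)\bigr).
\end{equation}
We denote by $\delta(A)=P(A\wedge1)$ the Lie--Poisson tensor of $\gln$.

A bivector $\beta$ is a \emph{cocycle} if the Schouten bracket $[\pi,\beta]$ vanishes. The Lie derivative along a polynomial vector field $Z:W\to W$ is
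\[
(Z\cdot\beta)(L)=d\beta_L(Z(L))-(dZ_L\otimes1+1\otimes dZ_L)\beta(L).
\]
It is a derivation of the Schouten bracket. Hence $Z\cdot\pi$ is a cocycle, and
\begin{equation}\label{key}
[\pi,Z\cdot\beta]=-[Z\cdot\pi,\beta]\qquad\text{for every cocycle }\beta .
\end{equation}
The identity operator acts by zero on quadratic bivectors. For a constant vector field $v\in W$ we write $\pi_v=v\cdot\pi$. Note that $\pi_v(v')=\pi_{v'}(v)$.

Since $r$ commutes with $T_a\otimes T_a$, the map $L\mapsto T_a^{-1}L$ is a Poisson isomorphism onto the space of Lax matrices for the line bundle $\cL_a$. It takes $W_a$ to the scalar matrices. We use it to reduce statements about $W_a$ to the case $a=0$.

\subsection{Linear brackets}

Put $U=W_0$ and $V=\bigoplus_{\alpha\ne0}W_\alpha$. We write $L=u+S$, with $u\in U$ scalar and $S\in V$ traceless. The next lemma is known \cite{OS,CLOZ}. We include a short proof.

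\begin{lem}\label{zeros}
{\rm(a)} The zero set of $\pi$ is $\bigcup_aW_a$.

{\rm(b)} If $v\in W_a$ has simple zeros, then $\pi_v$ is the Lie--Poisson bracket of $\gln^{\oplus n}$. It vanishes exactly on $W_a$, and its linear Casimir functions are the forms that factor through the projection to $W_a$.
\end{lem}

\pf (a) Clearly $\pi$ vanishes on each $W_a$. Suppose that $\pi(v)=0$ and $v\neq0$. The image of $v$ spans a subbundle $F\subset E_N$ of some rank $k>0$, and $r(z-w)$ preserves $F_z\otimes F_w$. Its trace on this space is an elliptic function of $z$, with at most one simple pole and residue $k-k^2/N$. Hence $k=N$. Thus $\Ad_{v(z)}\otimes\Ad_{v(w)}$ fixes $r(z-w)$, and Lemma \ref{aut} applies.

(b) We may take $v=f\in U$. Then
\[
\pi_f(L;z,w)=\rho(z-w)\bigl(f(z)\,1\otimes S(w)+f(w)\,S(z)\otimes1\bigr)
\]
is a bivector on $V$. Let $x_1,\dots,x_n$ be the zeros of $f$. The matrices $S^j=-S(x_j)/f'(x_j)$ are coordinates on $V$, because $\cL_\alpha\not\simeq\cL$ for $\alpha\ne0$. We get $\{S^j_1,S^k_2\}=0$ for $j\ne k$, and $\{S^j_1,S^j_2\}=\delta(S^j)$ by (\ref{diag}). \done

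\subsection{Quadratic brackets}

Choose a basis $f_1,\dots,f_n$ of $U$, and put $u=\sum u_if_i$ and $\pi_i=\pi_{f_i}$. We have $\pi(u+S)=\pi_u(S)+\pi(S)$. The component of $\pi(S)$ in $\wedge^2U$ is zero, since a commutator is traceless. Therefore
\[
\pi=\sum_iu_i\pi_i+\pi^\circ+\sum_jf_j\wedge Y_j,
\]
where $\pi^\circ$ is a quadratic bivector on $V$ and the $Y_j$ are quadratic vector fields on $V$.

The $\pi_i$ are linearly independent, and so are the $Y_j$. To see this, apply Lemma \ref{zeros}(b) to $v\in W_\alpha$, $\alpha\ne0$. For $0\ne f\in U$ we get $\pi_f(v)=\pi_v(f)\ne0$. A relation among the $Y_j$ would give a nonzero linear function of $u$ that is a Casimir of $\pi$, hence of $\pi_v$, which is impossible.

Moreover,
\begin{equation}\label{pizero}
\pi^\circ=0\ \text{ if }N=2,\qquad \pi^\circ\ne0\ \text{ if }N\ge3,\ n\ge2 .
\end{equation}
Indeed, for Pauli matrices $[\sigma_i\otimes\sigma_i,\sigma_j\otimes\sigma_k]$ is nonzero only if $i\in\{j,k\}$, and then one tensor factor is scalar. For $N\ge3$ choose $S$ with $S(z)=Q$ and $S(w)=\Lambda$ at generic $z,w$. Then (\ref{pi}) contains a nonzero multiple of $Q^2\otimes[Q^{-1},\Lambda]\in\sln\otimes\sln$.

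For $A,B\in\End U$ and $c\in\C$ define
\[
\Pi(A,B,c)=\sum_i(Au)_i\,\pi_i+c\,\pi^\circ+\sum_jBf_j\wedge Y_j .
\]
We extend operators on $W_a$ by zero on the other summands of $W$. Then $\pi=\Pi(1,1,1)$, and $X\cdot\pi=\Pi(X,-X,0)$ for $X\in\End U$.

\begin{predl}\label{family}
Let $X\in\End U$ satisfy $X^2=0$ if $N\ge3$, or $X^2\in\C\cdot1_U$ if $N=2$. Then
\begin{equation}\label{fam}
c\,\pi+X\cdot\pi+\pi_f
\end{equation}
is a Poisson bracket for all $c\in\C$ and $f\in U$. In particular, there is a compatible family with a basis consisting of $\pi_1,\dots,\pi_n$ and $\lfloor n^2/4\rfloor+1+\varepsilon$ quadratic brackets.
\end{predl}

\pf Split the equation $[\pi,\pi]=0$ according to the degree in $u$ and the number of factors $f_j$. This gives
\[
[\pi_i,\pi_j]=[\pi_i,\pi^\circ]=[\pi_i,Y_j]=[\pi^\circ,Y_j]=[Y_i,Y_j]=0,\qquad
[\pi^\circ,\pi^\circ]\pm2\sum_i\pi_i\wedge Y_i=0 ,
\]
with a sign fixed by the convention for the Schouten bracket. Hence $\Pi=\Pi(A,B,c)$ commutes with every $\pi_f$, and
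\begin{equation}\label{jac}
[\Pi,\Pi]=\pm2\sum_{i,j}(AB-c^2)_{ij}\,\pi_i\wedge Y_j .
\end{equation}
For (\ref{fam}) we have $A=c+X$, $B=c-X$ and $AB-c^2=-X^2$. If $N=2$, then $\sum\pi_i\wedge Y_i=0$ by (\ref{pizero}). This proves the first claim.

The bivector (\ref{fam}) determines $c+X$, $c-X$ and $f$, by the independence of the $\pi_i$ and of the $Y_j$. Write $U=U'\oplus U''$ with $\dim U'=\lfloor n/2\rfloor$, and let $X$ run over $\Hom(U'',U')$. For $N=2$ add the multiples of $J=1_{U'}-1_{U''}$, noting that $(X+tJ)^2=t^2$. \done

The use of Lie derivatives to produce Poisson pencils is standard; see for example \cite{Se}.

\begin{rem}\rm
The functions $\tr L(z)^k$ commute with respect to $\pi$. The algebra they generate is also generated by the $u_i$ and the elliptic Gaudin Hamiltonians $\tr S(z)^k$. Separating powers of $u$, we see that this algebra is commutative for all the brackets (\ref{fam}).
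\end{rem}

\section{Infinitesimal deformations of the quadratic algebra}

\subsection{Lax matrices vanishing at a point}

Let $K_z=\{L\in W: L(z)=0\}$, and define $p=p_z:K_z\to M$ by $p(L)=L'(z)$. The map $p_z$ is onto for all $z$ if $n\ge3$. If $n=2$, it is onto for generic $z$ and always has rank at least $N^2-1$. By (\ref{pi}), $\pi(L)\in\wedge^2K_z$ for $L\in K_z$. Thus $K_z$ is a Poisson subspace.

\begin{lem}\label{normal}
Let $\beta$ be a homogeneous cocycle of degree $k$, and let $p_z$ be onto. There are homogeneous polynomial maps $\sigma_z:K_z\to M$ and $\nu_z:K_z\to K_z$ of degree $k-1$ (zero if $k=0$) such that, for $L\in K_z$,
\begin{align}
\beta(L;z,z)&=P\bigl(p(L)\wedge\sigma_z(L)\bigr),\label{T1}\\
\beta(L;z,w)&=\rho(z-w)\bigl(\sigma_z(L)\otimes L(w)\bigr)-(d\sigma_z\otimes\ev_w)\pi(L)+p(L)\otimes\nu_z(L)(w).\label{Fnu}
\end{align}
For $\beta=Z\cdot\pi$ one can take $\sigma_z=\ev_z\circ Z|_{K_z}$ and $\nu_z=0$.
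\end{lem}

\pf The last statement follows directly from (\ref{pi}) and (\ref{diag}). In general, the cocycle condition reads
\begin{equation}\label{cyc}
\sum_{\rm cyc}\bigl(\{\{F,G\}_\pi,H\}_\beta+\{\{F,G\}_\beta,H\}_\pi\bigr)=0 .
\end{equation}
Fix $L\in K_z$ with $p=p(L)$ invertible. The conormal space to $K_z$ is spanned by the entries of $\ev_z$. By (\ref{diag}) it is a Lie algebra, with bracket dual to $y\mapsto P(p\wedge y)$. The substitution $y=py'$ identifies it with $\gln$. Its derived algebra is the annihilator of $p$.

Take entries of $\ev_z$ for $F,G,H$. The second terms in (\ref{cyc}) vanish on $K_z$, so $\beta(L;z,z)$ is a $2$-cocycle of this Lie algebra. Since $H^2(\gln,\C)=0$, it lies in $P(p\wedge M)$. By continuity, $p\wedge P\beta(L;z,z)=0$ on all of $K_z$. The division property of Appendix B gives (\ref{T1}).

Choose a homogeneous vector field $Z$ with $\ev_z\circ Z=\sigma_z$ on $K_z$, and put $\beta'=\beta-Z\cdot\pi$. Then $\beta'(L;z,z)=0$ on $K_z$. Apply (\ref{cyc}) to $\beta'$, with $F,G$ entries of $\ev_z$ and $H$ arbitrary. The ideal of $K_z$ is a Poisson ideal for $\pi$ and is closed under $\{\,,\}_{\beta'}$. So only the term $\{\{F,G\}_\pi,H\}_{\beta'}$ survives on $K_z$. Its vanishing means that $(\ev_z\otimes1)\beta'(L)\in p\otimes W$. By the division property this tensor equals $p\otimes\nu_z(L)$ with $\nu_z$ polynomial. Finally, $\nu_z(L)\in K_z$ because $\beta'(L;z,z)=0$. \done

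\subsection{Brackets of degree at most one}

\begin{predl}\label{linear}
Let $(N,n)\ne(2,1)$. Every constant cocycle is zero, and every linear cocycle equals $\pi_v$ for some $v\in W$. The Poisson brackets of degree at most one compatible with $\pi$ are exactly the $\pi_v$ with $v\in\bigcup_aW_a$. A linear space of such brackets has dimension at most $n$.
\end{predl}

\pf \emph{The case $n\ge2$.} A constant cocycle vanishes by (\ref{Fnu}). Let $\beta$ be a linear cocycle. The map $y\mapsto p_z\wedge y$ is injective for every $z$. So the vectors $\sigma_z$ in (\ref{T1}) form a holomorphic section $v$ of $\cF$. Replacing $\beta$ by $\beta-\pi_v$, we may assume that $\sigma_z=0$.

Then $(\ev_z\otimes1)\beta=p_z\otimes\nu_z$ on $K_z$. Since $p_z\ne0$ everywhere, $z\mapsto\nu_z\in W$ is holomorphic on $\Si$, hence constant. It lies in every $K_z$, so it is zero. Thus the linear function $\beta(\,\cdot\,;z,w)$ vanishes on $K_z$ and, by skew-symmetry, on $K_w$. For generic $z,w$ these spaces span $W$, so $\beta=0$.

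\emph{The case $n=1$, $N\ge3$.} Let $e_a$ span $W_a$. At the zero $e_a$ of $\pi$, equation (\ref{cyc}) says that $\beta(e_a)$ is a $2$-cocycle of the algebra $\gln$ of Lemma \ref{zeros}(b). Hence $\beta(e_a)=\pi_{e_a}(v_a)$ for some $v_a\in W$. This bivector does not involve $e_a$. If $\beta$ is constant, it involves no $e_a$ and is zero.

Let $\beta$ be linear. Since $\pi$ respects the grading by $(\mathbb Z/N)^2$, we may assume that $\beta$ is homogeneous of some degree $b$, and then that $b=0$. We can take $v_a\in\C e_0$, so $\beta(e_a)\in\C\,\pi_{e_0}(e_a)$. Therefore $\beta(e_0)=0$, and $\beta$ corresponds to an operation $t[x,y]$ on $\sln$, with $t$ linear. Differentiating $[\pi,\beta]=0$ along $e_0$ gives $[\pi_{e_0},\beta]=0$, that is,
\[
[t[x,y],x']+[t[y,x'],x]+[t[x',x],y]=0 .
\]
Put $y=E_{12}$. For $j\ge3$ take $(x,x')=(-E_{22},E_{1j})$ and $(x,x')=(E_{11},E_{j2})$, with $x$ understood modulo scalars. We find that $tE_{12}$ commutes with all $E_{1j}$ and $E_{j2}$, $j\ge3$. Hence $tE_{12}\in\C E_{12}$. This holds in every basis of $\C^N$. Nilpotent matrices of rank one form a connected set spanning $\sln$, so $t$ is a scalar and $\beta\in\C\pi_{e_0}$.

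\emph{The Jacobi identity.} Homogeneous components of a cocycle are cocycles. So a compatible bracket of degree at most one is some $\pi_v$. By (\ref{key}), $\pi_v$ is Poisson exactly when the constant bivector $v\cdot\pi_v=2\pi(v)$ is a cocycle, that is, when $\pi(v)=0$. Now use Lemma \ref{zeros}(a). A linear subspace of $\bigcup W_a$ lies in a single $W_a$, which gives the last claim. \done

\begin{rem}\rm
The exception is necessary. The Sklyanin bracket is the Jacobian bracket of two quadrics in $\C^4$. Replacing one quadric by an arbitrary linear form gives a compatible linear bracket. Compare the nonhomogeneous algebra in \cite[Section 4.4]{CLOZ}.
\end{rem}

\subsection{Quadratic cocycles}

From now on $n\ge5$, so the values and first derivatives of $L$ at two distinct points are independent. For a quadratic cocycle the map $\sigma_z$ is linear, and (\ref{T1}) determines it up to a multiple of $p_z$. The kernel of $\sigma\mapsto p_z\wedge\sigma$ has constant dimension, so locally $\sigma_z$ can be chosen holomorphic in $z$.

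\begin{lem}
For a quadratic cocycle $\beta$, any choice of $\sigma_z$, and $z\ne w$,
\begin{align}
\beta(L;z,w)&=0, && L\in K_z\cap K_w,\label{T2}\\
\beta(L;z,w)&=\rho(z-w)\bigl(\sigma_z(L)\otimes L(w)\bigr)-(\sigma_z\otimes\ev_w)\pi(L), && L\in K_z .\label{F}
\end{align}
\end{lem}

\pf On $K_z\cap K_w$ only the last term of (\ref{Fnu}) remains. Exchanging $z$ and $w$ and using the division property, we get $\beta(L;z,w)=\kappa(z,w)\,L'(z)\otimes L'(w)$ there. The function $\kappa$ is skew-symmetric and holomorphic on $\Si\times\Si$ off the diagonal.

Fix $w$, and choose $L\in K_z\cap K_w$ holomorphic in $z$ near $w$, with a zero of order exactly two when $z=w$. Then $L'(z)\otimes L'(w)$ vanishes to order exactly two at $z=w$, while $\beta(L;z,w)$ vanishes there by (\ref{T1}). So $\kappa$ has at most one simple pole in each variable. It is therefore constant, and it is zero by skew-symmetry. This proves (\ref{T2}).

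Differentiating (\ref{pi}) in $z$ shows that the right side of (\ref{F}) vanishes for $\sigma_z=p_z$. Hence $\nu_z$ does not depend on the choice of $\sigma_z$, and it is holomorphic on $\Si$. By (\ref{T2}) it preserves each $K_z\cap K_w$. By Lemma \ref{ops} it acts on $W_a\cap K_z$ by a scalar $\nu_a$, which is constant in $z$.

Take $L=fT_a\in W_a$ with simple zeros, and let $b(z,w)$ be the coefficient of $T_a\otimes T_a$ in $\beta(L;z,w)$. We have $\pi(L)=0$, and $\rho(z-w)(A\otimes T_a)$ has no component in $M\otimes T_a$. Thus (\ref{Fnu}) gives $b(z,w)=\nu_af'(z)f(w)$ at each zero $z$ of $f$. The residue theorem for $b(\,\cdot\,,w)/f$ gives $n\nu_a=0$. \done

Local holomorphic choices of $\sigma_z$ differ by functions times $p_z$. They define a class $k(\beta)\in H^1(\Si,\cO)\simeq\C$, linear in $\beta$. It vanishes exactly when $\sigma_z$ can be chosen holomorphic on the whole curve.

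\begin{predl}\label{H2}
If $k(\beta)=0$, then $\beta=Z\cdot\pi+c\pi$ for some $Z\in\End W$ and $c\in\C$.
\end{predl}

\pf Fix a global $\sigma_z$, and extend it, locally in $z$, to holomorphic maps $s_z:W\to M$. Consider
\begin{align*}
\Delta(L;z,w)={}&\beta(L;z,w)-\rho(z-w)\bigl(s_zL\otimes L(w)+L(z)\otimes s_wL\bigr)\\
&+(s_z\otimes\ev_w+\ev_z\otimes s_w)\pi(L).
\end{align*}
By (\ref{F}) this quadratic function of $L$ vanishes on $K_z$ and on $K_w$. Hence
\[
\Delta(L;z,w)=\gamma(z,w)\bigl(L(z)\otimes L(w)\bigr),\qquad \gamma_{21}(w,z)=-\gamma_{12}(z,w),
\]
where $\gamma(z,w)\in\End(M\otimes M)$ is holomorphic for $z\ne w$. Another extension has the form $s_z+\theta(z)\ev_z$ with $\theta(z)\in\End M$. Passing to it adds $[\theta_1(z)+\theta_2(w),\rho(z-w)]$ to $\gamma$.

\emph{The pole of $\gamma$.} If the same extension is used at $z$ and $w$, then $\Delta$ is holomorphic on the diagonal. Choose $L$, holomorphic in $(z,w)$, with $L(z)=A$ and $L(w)=A+(z-w)B$. We see that $\gamma(A\otimes A)$ and $(z-w)\gamma(A\otimes B)$ are holomorphic. So $\gamma$ has at most a simple pole, and its residue $R$ kills symmetric tensors. Also $R_{21}=R_{12}$, so $R\in\End(\wedge^2M)$. The trace of $\gamma$ on $M\otimes M$ does not depend on the extensions. It is an elliptic function of $z$ with at most one simple pole. Therefore $R$ is traceless.

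\emph{Normalization of $R$.} Given distinct points $z_1,z_2,z_3$, choose $Z\in\End W$ with $\ev_{z_i}Z=s_{z_i}$. Then $\Delta=\beta-Z\cdot\pi$ at each pair of these points. Equation (\ref{cyc}) for this cocycle is the linearized Yang--Baxter equation
\[
[\gamma_{12},\rho_{13}+\rho_{23}]+[\rho_{12},\gamma_{13}+\gamma_{23}]+[\gamma_{13},\rho_{23}]+[\rho_{13},\gamma_{23}]=0 .
\]
Its residue at $z_1=z_2$ is
\begin{equation}\label{res}
[R_{12},\rho_{13}+\rho_{23}]+[\Omega_{12},\gamma_{13}+\gamma_{23}]=0 .
\end{equation}
Let $\gh\simeq\sln\oplus\sln\subset\End M$ consist of left and right multiplications by traceless matrices. The tensors $\Omega$ and $\rho(z)$, for generic $z$, are nondegenerate elements of $\gh\otimes\gh$, and $\Omega$ is $\gh$-invariant. Thus (\ref{res}) shows that $R$ is $\gh$-invariant modulo the submodule $\{[\theta_1+\theta_2,\Omega]:\theta\in\End M\}$. By complete reducibility, $R$ is an element of this submodule plus a traceless invariant.

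The module $\wedge^2M$ is a sum of two non-isomorphic irreducibles of equal dimension, on which $\Omega=\pm2$. So the traceless invariants are the multiples of $\Omega$. We can therefore choose the local extensions so that $R=c(z)\Omega$.

\emph{Gluing.} If $[\theta_1+\theta_2,\Omega]\in\C\Omega$, then $\theta$ normalizes $\gh$. By Schur's lemma, $\theta\in\hat\gh=\gh\oplus\C$. Hence the normalized extensions differ by a \v Cech cocycle with values in the bundle with fiber $\hat\gh$. This bundle is the sum of $\cO$ and of nontrivial line bundles of degree zero. Its first cohomology is $H^1(\cO)$.

Add $\lambda L'(z)$ to each $s_zL$, with $\lambda$ constant and the derivative taken in a local trivialization of $\cL$. This does not change $\gamma$ near the diagonal, since $\rho$ depends only on $z-w$. It changes the \v Cech class by $\lambda$ times the Atiyah class of $\cL$, which is nonzero because $n\neq0$. Choose $\lambda$ so that the class vanishes. After corrections by sections of $\hat\gh$, the extensions glue to a global one, $s_z=\ev_z\circ Z$ with $Z\in\End W$.

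Now $\Delta=\beta-Z\cdot\pi$, and $c(z)=c$ is constant. The first term of (\ref{res}) vanishes, so the first tensor factor of $\gamma$ lies in $\hat\gh$. By skew-symmetry so does the second. Thus $\gamma-c\rho$ is a global holomorphic section with values in $\hat\gh\otimes\hat\gh$. It is a constant scalar, and it is zero by skew-symmetry. \done

\section{The structure of large compatible families}

\begin{predl}\label{main}
Let $n\ge5$, and let $\cP$ be a compatible family of quadratic brackets with $\dim\cP>3N^4n$. Then there are an index $a$ and a linear subspace $\mathfrak Y\subset\End W_a$ such that
\[
\cP=\C\pi\oplus\mathfrak Y\cdot\pi .
\]
Every element of $\mathfrak Y$ has square zero if $N\ge3$, and scalar square if $N=2$.
\end{predl}

Conversely, every such space is a compatible family by Proposition \ref{family}. The proof occupies Sections 4.1--4.3.

\subsection{A distinguished line subbundle}

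Let $\gX=\{X\in\End W: X\cdot\pi\in\cP\}$. By Proposition \ref{H2}, $\gX\cdot\pi$ has codimension at most two in $\cP$. Since $1\cdot\pi=0$, we get $\dim\gX\ge3N^4n$.

We regard $X$ as the section $X(z)=\ev_z\circ X$ of $\cF\otimes W^*$. This bundle is a sum of $N^4n$ line bundles of degree $n$. So $\gX_z=\{X\in\gX:X(z)=0\}$ has dimension at least $2N^4n$. By (\ref{key}),
\begin{equation}\label{cocycle}
X\cdot\beta\ \text{ is a cocycle for all }X\in\gX,\ \beta\in\cP .
\end{equation}

\begin{lem}\label{count}
For generic $(z,w)$:

{\rm(a)} $\dim\{X(z):X\in\gX\}\ge3N^4$;

{\rm(b)} $\dim\{X(w):X\in\gX_z\}>2N^4$;

{\rm(c)} $\dim\{X'(z):X\in\gX_z\}>2N^4$.
\end{lem}

\pf A section vanishing at $n$ generic points is zero. This gives (a) and (b). For (c), let $C_j(z)$ be the space of $j$-th Taylor coefficients of those $X\in\gX$ that vanish to order at least $j$ at $z$. For generic $z$ we have $C_j(z)=0$ when $j\ge n$. Also, near a generic point, such an $X$ extends to a holomorphic family $X_z\in\gX$ vanishing to order at least $j$ at the moving point $z$. Differentiating the family gives $C_j(z)\subset C_{j-1}(z)$. Hence $\dim\gX_z\le(n-1)\dim C_1(z)$. \done

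\begin{lem}\label{line}
There is a line subbundle of $\cF$, with local generator $x(z)$, such that for generic $z$ and every $\beta\in\cP$,
\[
\sigma_z(L)=\xi(L)\,x(z)\pmod{\C p_z},\qquad \xi\in K_z^* .
\]
The space $\Xi_z$ of forms $\xi$ that occur has dimension greater than $N^2$.
\end{lem}

\pf Let $X\in\gX_z$ and $L\in K_z$. Then $XL\in K_z$, and (\ref{T1}) gives
\[
(X\cdot\beta)(L;z,z)=P\bigl(X'(z)L\wedge\sigma_z(L)+p(L)\wedge\sigma_z(XL)\bigr).
\]
By (\ref{cocycle}), formula (\ref{T1}) also applies to $X\cdot\beta$. Therefore
\[
p(L)\wedge X'(z)L\wedge\sigma_z(L)=0,\qquad L\in K_z .
\]
The linear maps $W\to M$ vanishing on $\ker p_z$ form a space of dimension $2N^4$. By Lemma \ref{count}(c) we can choose $X$ with $X'(z)\ne0$ on $\ker p_z$. By Lemma \ref{count}(a) the restrictions of the maps $\sigma_z$ to $\ker p_z$ span a space of dimension at least $N^4$. Lemma \ref{lld} now provides $x(z)$.

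The line $\C x(z)$ is spanned by the vectors $X(z)L$ with $X\in\gX$ and $L\in\ker p_z$. It therefore depends algebraically on $z$ and extends to a subbundle. Finally, Lemma \ref{count}(a) gives $\dim\Xi_z\ge3N^4-N^4-1>N^2$. \done

Let $\Phi(z)$ be the operator (\ref{Phi}). For a point $w$ and a matrix $\eta$ with $\tr(\eta\,x(w))=0$, define a meromorphic endomorphism $h$ of $\cF$ by
\begin{equation}\label{h}
h(z)A=\bigl(\Phi(z-w)(x(w)\eta)\bigr)\,A-A\,\bigl(\Phi(z-w)(\eta\,x(w))\bigr).
\end{equation}
Its only possible pole is a simple one at $w$.

\begin{lem}\label{eigen}
Let $w$ be generic. For every such $h$ there is a constant $\lambda$ with $h(z)x(z)=\lambda x(z)$. For generic $z$,
\begin{equation}\label{kill}
\xi\bigl((h-\lambda)L\bigr)=0\qquad\text{for all }\ \xi\in\Xi_z,\ \ L\in K_z\cap K_w .
\end{equation}
\end{lem}

\pf For $X\in\gX_z$, Lemma \ref{line} at $w$ shows that $s=X(w)|_{K_w}$ has the form $\mu p_w+\zeta\,x(w)$, with $\mu\in\C$ and $\zeta\in K_w^*$. The maps $W\to M$ of this kind with $\zeta=0$ on $K_z\cap K_w$ form a space of dimension $N^4+N^2+1<2N^4$. By Lemma \ref{count}(b) we can choose $X$ with $\zeta\ne0$ on $K_z\cap K_w$.

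Let $\beta\in\cP$, $L\in K_z\cap K_w$ and $y\in M$. The function $\rho(\,\cdot-w)(L(\cdot)\otimes y)$ belongs to $K_z\otimes M$. Put
\[
D(L,y)=\rho(z-w)\bigl(\sigma_z(L)\otimes y\bigr)-(\sigma_z\otimes1)\bigl(\rho(\,\cdot-w)(L(\cdot)\otimes y)\bigr).
\]
The derivative of (\ref{F}) at $L$ in the direction $XL\in K_z$ is $D(L,s(L))$. So (\ref{T2}) for the cocycle $X\cdot\beta$ reads
\[
D(L,s(L))=(\ev_z\otimes s)\beta(L).
\]
The right side makes sense, since $(\ev_z\otimes1)\beta(L)\in M\otimes K_w$ by (\ref{T2}) for $\beta$. Differentiating (\ref{F}) in $w$ gives the same identity with $p_w$ in place of $s$. Subtracting $\mu$ times that identity, we find $\zeta(L)D(L,x(w))\in M\otimes x(w)$. Hence $D(L,x(w))\in M\otimes x(w)$ for all $L\in K_z\cap K_w$.

Apply $\tr(\eta\,\cdot\,)$ to the second factor. This gives $\sigma_z(hL)=h(z)\sigma_z(L)$. With the choice $\sigma_z=\xi\,x(z)$ it becomes
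\[
\xi(hL)\,x(z)=\xi(L)\,h(z)x(z).
\]
Since $\dim\Xi_z>N^2$, some $\xi$ is nonzero on $K_z\cap K_w$. Thus $h(z)x(z)=\lambda(z)x(z)$. The function $\lambda$ is elliptic with at most one simple pole, so it is constant. Equation (\ref{kill}) follows. \done

\subsection{Identification of the subbundle}

\begin{lem}
The matrix $x(z)$ is invertible for generic $z$.
\end{lem}

\pf Suppose that the image of $x$ spans a proper subbundle $F\subset E_N$. Let $w$ be generic, and let $y$ be any matrix with ${\rm im}\,y\subset F_w\subset\ker y$. Composing $y$ with a right inverse of $x(w)$ on $F_w$, we obtain $\eta$ with $x(w)\eta=y$ and $\eta\,x(w)=0$. Then $h-\lambda$ is left multiplication by
\[
m(z)=\Phi(z-w)y-\lambda .
\]
This is a meromorphic endomorphism of $E_N$ with residue $y$ at $w$. It kills $F$ by Lemma \ref{eigen}.

Let $G\subset E_N$ be the subbundle generically spanned by the images of all these $m$. Taking residues shows that $F\subset G$. We claim that $G=E_N$.

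For a sum $D$ of sufficiently many generic points, ${\rm Ext}^1(E_N/F,F(D))=0$. So there is a meromorphic projection $q:E_N\to F$ with at most simple poles on $D$. Its residues are matrices $y$ of the above kind. Let $m_j$ be the corresponding endomorphisms. Then $q-\sum m_j$ is a holomorphic endomorphism of $E_N$, hence a scalar. It is the identity on $F$. Therefore $1=q-\sum m_j$, which proves the claim.

It follows that we can choose $N^2$ products $m_iT_{a_i}$ that form a basis of $M$ at a generic point. Let $w_i$ be the pole of $m_i$, and let $z$ be generic. The subspaces $m_i\,(W_{a_i}\cap K_z\cap K_{w_i})\subset K_z$ are linearly independent, and each has dimension $n-2$. By (\ref{kill}), $\Xi_z$ annihilates all of them. Hence $\dim\Xi_z\le N^2(n-1)-N^2(n-2)=N^2$. This contradicts Lemma \ref{line}. \done

Multiply $h(z)x(z)=\lambda x(z)$ by $x(z)^{-1}$ and take the trace. Since $\Phi$ has traceless values, $\lambda=0$. The matrix $\eta\,x(w)$ is an arbitrary element of $\sln$, so (\ref{h}) gives
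\[
\Phi(z-w)\Ad_{x(w)}=\Ad_{x(z)}\Phi(z-w)\quad\text{on }\sln .
\]
By Lemma \ref{aut}, $x(z)$ is proportional to a fixed $T_a$. From now on we assume that $a=0$, so that $x=1$.

\begin{lem}\label{scalar}
For generic $z$, every $\xi\in\Xi_z$ vanishes on $V\cap K_z$.
\end{lem}

\pf Let $b\ne0$, and choose $\alpha$ such that $T_\alpha$ does not commute with $T_b$. For $\eta=T_\alpha$ we have $hL=\varphi_\alpha(\,\cdot-w)[T_\alpha,L]$. This map takes $W_{b-\alpha}\cap K_z\cap K_w$ onto $W_b\cap K_z\cap K_{w-\breve\alpha}$, where $-\breve\alpha$ is the zero of $\varphi_\alpha$. Two generic values of $w$ give distinct hyperplanes of $W_b\cap K_z$. By (\ref{kill}), $\xi$ kills both. \done

\subsection{End of the proof of Proposition \ref{main}}

An operator $\theta$ on $W$ will be called \emph{diagonal} if it is zero on $U$ and scalar on each $W_\alpha$. It acts pointwise, and we use the same letter for the corresponding operator on $M$.

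Let $\beta\in\cP$. By Lemma \ref{scalar}, for generic $z$ the map $\sigma_z$ can be chosen to depend only on $u$ and to take scalar values. Such maps form a vector bundle whose fibers never contain $p_z$. So this choice is unique and extends holomorphically to all $z$. Proposition \ref{H2} gives $\beta=Z\cdot\pi+c\pi$.

On $K_z$ we have $Z(z)=\sigma_z+\lambda p_z$, where $\lambda$ is holomorphic and hence constant. Apply Lemma \ref{ops} to all blocks of $Z$ except the block $U\to U$. We obtain
\[
Z=A+\theta,\qquad A\in\End U,\quad\theta\text{ diagonal}.
\]
The same argument applies to every element of $\gX$.

\medskip\noindent\emph{The operator $\theta$ is scalar on $V$.}
Take a nonzero $X\in\gX_w$ for some $w$. Since $XW\subset K_w$, its diagonal part is zero, and it is a non-scalar operator on $U$. By Lemma \ref{ops} there is a point $z$ such that $\ell(u)=(Xu)(z)$ is nonzero on $U\cap K_z$. We have
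\[
X\cdot\beta=\Pi\bigl((c+A)X,\,-X(c-A),\,0\bigr)+\theta\cdot\Pi(X,-X,0).
\]
The fields $Y_j$ and $\theta$ are tangent to $V\cap K_z$. So the terms containing $Y_j$ do not contribute to the value at $(z,z)$ on $K_z$. There $\pi_f(L;z,z)=f(z)\delta(p)$ by (\ref{diag}). Therefore
\[
(X\cdot\beta)(L;z,z)=\bigl((c+A)Xu\bigr)(z)\,\delta(p)+\ell(u)\,(\theta\cdot\delta)(p),
\qquad \theta\cdot\delta=\delta\theta-(\theta_1+\theta_2)\delta .
\]
Formula (\ref{T1}) for $X\cdot\beta$ gives $p\wedge P(\theta\cdot\delta)(p)=0$ for all $p\in M$. By the division property, $(\theta\cdot\delta)(p)=P(p\wedge y)$ for a fixed $y\in M$. Setting $p=1$ shows that $y$ is a scalar, so $\theta\cdot\delta\in\C\delta$. By Lemma \ref{der}, $\theta$ is a multiple of $1_V$.

Since $1_V\cdot\pi=-1_U\cdot\pi$, we conclude that $\cP=\C\pi\oplus\mathfrak Y\cdot\pi$ with $\mathfrak Y\subset\End U$.

\medskip\noindent\emph{The condition on squares.}
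Let $X\in\mathfrak Y$. By (\ref{jac}), $\sum(X^2)_{ij}\pi_i\wedge Y_j=0$. Polarizing (\ref{jac}), we see that $\Pi(0,X^2,0)$ is a cocycle. It has $\sigma_z=0$. Proposition \ref{H2} and Lemma \ref{ops}, now applied to all blocks, give
\[
\Pi(0,X^2,0)=\theta\cdot\pi+c\pi
\]
with $\theta$ diagonal, after a multiple of the identity has been subtracted. The terms linear in $u$ give $\theta\cdot\delta+c\delta=0$. So $\theta=c\,1_V$ by Lemma \ref{der}, and the right side equals $\Pi(0,2c,c)$. Thus $X^2=2c$ and $c\,\pi^\circ=0$. For $N\ge3$ this forces $c=0$, by (\ref{pizero}). \done

\subsection{The maximal dimension}

\begin{cor}\label{sharp}
Let $n\ge12N^4$. The largest dimension of a compatible family of quadratic brackets is
\[
\lfloor n^2/4\rfloor+1+\varepsilon .
\]
The largest dimension of a compatible family of brackets of degree at most two is
\[
\lfloor (n+2)^2/4\rfloor+\varepsilon .
\]
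\end{cor}

\pf Both values are attained by Proposition \ref{family}. Since $\lfloor n^2/4\rfloor\ge3N^4n$, Proposition \ref{main} applies to every quadratic family of dimension greater than $\lfloor n^2/4\rfloor$. Lemma \ref{squares} then gives the first bound.

For a family of degree at most two, the quadratic parts of its members form a compatible family. The members with zero quadratic part form a space of dimension at most $n$, by Proposition \ref{linear}. It remains to note that $\lfloor n^2/4\rfloor+n+1=\lfloor(n+2)^2/4\rfloor$. \done

\section{Appendix}

\subsection{Appendix A. The elliptic $r$-matrix}

Let $\omega=e^{2\pi i/N}$, $Q={\rm diag}(\omega,\omega^2,\dots,\omega^N)$ and $\Lambda=\sum_{j\bmod N}E_{j,j+1}$. The matrices $T_a=Q^{a_1}\Lambda^{a_2}$ form a basis of $M$. They are joint eigenvectors of $\Ad_Q$ and $\Ad_\Lambda$ with distinct pairs of eigenvalues. Sections of $\End E_N$ are functions $g$ with
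\[
g(z+1)=Q^{-1}g(z)Q,\qquad g(z+\tau)=\Lambda^{-1}g(z)\Lambda .
\]
So $\End E_N$ is a sum of $N^2$ distinct line bundles of degree zero, spanned by the $T_a$.

Let $\vartheta$ be the odd theta function. For $\alpha\ne0$ put $\breve\alpha=(\alpha_1+\alpha_2\tau)/N$ and
\[
\varphi_\alpha(z)=e^{2\pi i\alpha_2z/N}\,\frac{\vartheta'(0)\,\vartheta(z+\breve\alpha)}{\vartheta(z)\,\vartheta(\breve\alpha)} .
\]
The section $\varphi_\alpha T_\alpha$ has one simple pole, at $0$, with residue $T_\alpha$. It has one zero, at $-\breve\alpha$. The $r$-matrix is
\begin{equation}\label{rmat}
r(z)=\frac1N\sum_{\alpha\ne0}\varphi_\alpha(z)\,T_\alpha\otimes T_\alpha^{-1}.
\end{equation}
It has residue $P-1/N$, and it satisfies $r_{21}(-z)=-r_{12}(z)$ and the classical Yang--Baxter equation \cite{BD}. We also use the operator
\begin{equation}\label{Phi}
\Phi(z)y=\tr_2\bigl(r(z)\,(1\otimes y)\bigr),\qquad \Phi(z)T_\alpha=\varphi_\alpha(z)T_\alpha,\qquad \Phi(z)1=0 .
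\end{equation}

\begin{lem}\label{aut}
Let $x(z)$ be meromorphic and generically invertible, with $\Phi(z-w)\Ad_{x(w)}=\Ad_{x(z)}\Phi(z-w)$ on $\sln$. Then $x(z)$ is proportional to a fixed $T_a$.
\end{lem}

\pf The matrix entries of $\Ad_x$ satisfy $\varphi_\alpha(z-w)A_{\alpha\alpha'}(w)=A_{\alpha\alpha'}(z)\varphi_{\alpha'}(z-w)$. Take $w$ generic and $z-w$ equal to the zero of $\varphi_{\alpha'}$. This gives $A_{\alpha\alpha'}=0$ for $\alpha\ne\alpha'$. So $x$ commutes with $Q$ and $\Lambda$ up to scalar factors. \done

\begin{lem}\label{ops}
Let $\mathcal M$ and $\mathcal M'$ be line bundles of the same degree $d\ge2$, either equal or non-isomorphic, and let $Z:H^0(\mathcal M)\to H^0(\mathcal M')$ be linear. Suppose that $(Zf)(z)=\lambda f'(z)$ at all zeros $z$ of a generic $f$. Here $\lambda$ is a constant, taken to be zero if $\mathcal M\neq\mathcal M'$. Then $\lambda=0$. Moreover, $Z$ is a scalar if $\mathcal M=\mathcal M'$, and zero otherwise.
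\end{lem}

\pf A generic $f$ has simple zeros. If $\mathcal M=\mathcal M'$, the residue theorem for $Zf/f$ gives $d\lambda=0$. So in both cases $Zf/f$ is a holomorphic section of $\mathcal M'\otimes\mathcal M^{-1}$. It is zero if this bundle is nontrivial. Otherwise a generic $f$ is an eigenvector of $Z$. \done

\begin{lem}\label{der}
Let $\theta\in\End\sln$ be diagonal in the basis $T_\alpha$. If $\theta\cdot\delta+c\delta=0$, then $\theta=c$.
\end{lem}

\pf Since $1\cdot\delta=-\delta$, we have $(\theta-c)\cdot\delta=0$. So the transpose of $\theta-c$ is a derivation ${\rm ad}\,y$ of $\sln$. It commutes with $\Ad_Q$ and $\Ad_\Lambda$, which forces $y=0$. \done

\subsection{Appendix B. Spaces of linear maps}

We use the standard exactness of the Koszul complex in the following form, which we call the \emph{division property}. Let $p:K\to M$ be a linear map of rank greater than $j$, and let $\psi:K\to\wedge^jM$ be a polynomial map with $p\wedge\psi=0$. Then $\psi=p\wedge\sigma$ for a polynomial map $\sigma:K\to\wedge^{j-1}M$. If $\psi$ is homogeneous, $\sigma$ can be taken homogeneous.

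\begin{lem}\label{lld}
Let $p:K\to M$ be linear and onto, with $\dim M\ge4$. Let $s:K\to M$ be linear and nonzero on $\ker p$. Let $\mathcal S\subset\Hom(K,M)$ be a subspace whose restriction to $\ker p$ has dimension at least two. Suppose that $p\wedge s\wedge\sigma=0$ on $K$ for all $\sigma\in\mathcal S$. Then there is $x\ne0$ such that every $\sigma\in\mathcal S$ equals $\lambda p+\xi\,x$, with $\lambda\in\C$ and $\xi\in K^*$.
\end{lem}

\pf Write $K=\ker p\oplus M$, with points $(k,m)$. Put $s=s_0(k)+s_1(m)$ and $\sigma=\sigma_0(k)+\sigma_1(m)$. The terms linear in $m$ give $s_0\wedge\sigma_0=0$. If $s_0$ had rank at least two, all $\sigma_0$ would be proportional to it, which is excluded. So $s_0=\xi_0\,x$ and $\sigma_0=\xi\,x$ for a fixed vector $x$.

The terms quadratic in $m$ give
\[
\xi_0(k)\;m\wedge x\wedge\sigma_1(m)=\xi(k)\;m\wedge x\wedge s_1(m).
\]
One $\sigma$ with $\xi\notin\C\xi_0$ shows that $m\wedge x\wedge s_1(m)=0$. Hence $m\wedge x\wedge\sigma_1(m)=0$ for every $\sigma$. The division property in $M/\C x$ gives $\sigma_1(m)\equiv\lambda m$ modulo $x$. \done

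The last lemma is a bound of Gerstenhaber type. The degeneration argument follows the approach of \cite{DKK}.

\begin{lem}\label{squares}
Let $n\ge3$, and let $\mathfrak Y$ be a linear space of $n\times n$ matrices. If all its elements have square zero, then $\dim\mathfrak Y\le\lfloor n^2/4\rfloor$. If all have scalar square, then $\dim\mathfrak Y\le\lfloor n^2/4\rfloor+1$.
\end{lem}

\pf Both conditions are closed in the Grassmannian and invariant under conjugation. Pass to the limit under a generic one-parameter diagonal subgroup. We may then assume that $\mathfrak Y$ is spanned by diagonal matrices and by some $E_{ij}$ with $i\ne j$.

It cannot contain both $E_{ij}$ and $E_{jk}$, since $(E_{ij}+E_{jk})^2$ is not scalar. So the row indices and the column indices that occur are disjoint, and there are at most $\lfloor n^2/4\rfloor$ such matrix units. A diagonal matrix with scalar square and one zero entry is zero. Hence the diagonal part has dimension at most one, and it is zero in the first case. \done

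\end{document}
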